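\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheoremstyle{nplain}{\topsep}{\topsep}{\itshape}{}{\bfseries}{.}{ }%
  {\thmnumber{#2 }\thmname{#1}\thmnote{ \textnormal{(#3)}}}
\newtheoremstyle{ndefinition}{\topsep}{\topsep}{\upshape}{}{\bfseries}{.}{ }%
  {\thmnumber{#2 }\thmname{#1}\thmnote{ \textnormal{(#3)}}}

\theoremstyle{nplain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{claim}{Claim}[thm]

\theoremstyle{ndefinition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\dQ}{\dot{\mathbb{Q}}}
\newcommand{\GSC}{\Gamma_\Sigma}
\newcommand{\MA}{{\rm MA}}
\newcommand{\MM}{{\rm MM}}
\newcommand{\PFA}{{\rm PFA}}
\newcommand{\sub}{\subseteq}
\newcommand{\restr}{{\restriction}}

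\begin{document}

\title[Indestructibility without auxiliary forcing]{Indestructibility of
  forcing axioms without auxiliary forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  A short proof is given of K\"onig's theorem that strongly
  $(\omega_1+1)$-game-closed forcing preserves Martin's Maximum for
  $\Sigma$-collapsing posets. The original proof inserts a forcing that
  adds a play of the Banach-Mazur game, and must then show that the
  enlarged iteration preserves stationary sets. We observe that a
  suitable play exists without this forcing. As a result, the axiom for
  a poset $\QQ$ in $V^\PP$ follows from the ground model axiom for
  $\PP*\dQ$ itself.
\end{abstract}

\maketitle

\section{Introduction}

There is a familiar way to show that a forcing $\PP$ preserves a forcing
axiom. Given a name $\dQ$ for a poset, one applies the axiom to
$\PP*\dQ$ and looks for a single condition below the first coordinates of
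the resulting filter. Such a condition is easy to find when $\PP$ is
$\omega_2$-directed-closed, and this is the setting of Larson's
preservation theorem for $\MM$ \cite{Larson}. When $\PP$ has less
closure, the customary remedy is to enlarge the iteration by an auxiliary
forcing that organizes the filter on $\PP$. The price is a proof that the
axiom still applies to the enlarged iteration. Yoshinobu's preservation
theorem for $\PFA$ \cite{YoshinobuStar} is proved in this way, and Cox
\cite{Cox} has given a general framework for such arguments.

The main preservation theorem of K\"onig \cite[Theorem 16]{Koenig}
belongs to this family. It says that strongly $(\omega_1+1)$-game-closed
forcings preserve $\MM(\GSC)$, the fragment of $\MM$ for posets
$\QQ_0*\QQ_1$ in which $\QQ_0$ adds no countable sequences and $\QQ_1$
has size at most $\aleph_1$. K\"onig introduces a poset $\RR$ of partial
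plays of the Banach-Mazur game, projects it onto $\PP$, and applies the
axiom to
$$\PP*\dQ_0*\RR/\PP*\dQ_1.$$
To see that this iteration preserves stationary sets, he shows that the
quotient $\RR/\PP$ is $\sigma$-closed and uses $\Sigma^1_1$-absoluteness
for $\sigma$-closed forcing.

Our point is that $\RR$ can be left out, together with everything that has
to be proved about it. The generic play is there to run through the whole
filter on $\PP$, but only $\aleph_1$ conditions of that filter matter.
Since $\QQ_1$ is small, they are covered by a set of size $\aleph_1$ in
the extension by $\PP*\dQ_0$. In that model a play passing below all of
them can be built by recursion, and its proper initial segments lie in
$V$. The axiom for $\PP*\dQ$ then produces such a play in $V$. We know of
no earlier proof along these lines. The idea of obtaining the lower bound
from a play of length $\omega_1$ is taken from \cite{Koenig}, and the
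three lemmas below are elementary and use standard arguments.

Section \ref{sec:games} contains what we need about the game, and Section
\ref{sec:indestruct} contains the theorem. The results of \cite{Koenig} on
the Levy-Collapse and on Jonsson cardinals do not depend on this theorem
and are not treated here.

Only the basic theory of forcing, as in \cite{Kunen}, is assumed. Stronger
conditions are smaller and every poset has a trivial condition. We close
the introduction by fixing notation for forcing axioms and recording the
one way in which we use them.

\begin{definition}
  For a poset $\Sp$, the axiom $\MA(\Sp)$ says that for any $\aleph_1$
  dense subsets of $\Sp$ there is a filter meeting all of them. For a
  class $\Gamma$, the axiom $\MA(\Gamma)$ says that $\MA(\Sp)$ holds for
  all $\Sp\in\Gamma$.
\end{definition}

The following is a very simple instance of the passage from forcing axioms
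to name principles, which is studied in general by Schlicht and Turner
\cite{SchlichtTurner}.

\begin{lemma}\label{pull-back}
  Assume $\MA(\Sp)$. Let $I$ and $X$ be sets with $|I|\leq\aleph_1$, and
  let $R_{a,b}\sub X\times X$ for $a,b\in I$. Suppose $\Sp$ forces that
  there is a function $f:I\to X$ such that
  $$(f(a),f(b))\in R_{a,b}\quad\mbox{for all }a,b\in I.$$
  Then there is such a function in $V$.
\end{lemma}
\begin{proof}
  Let $\dot f$ name such a function. Take a filter that contains, for each
  $a\in I$, a condition $r_a$ deciding $\dot f(a)$, and let $f(a)$ be the
  value decided. A common extension of $r_a$ and $r_b$ forces that the
  ground model pair $(f(a),f(b))$ belongs to the ground model set
  $R_{a,b}$. So it does.
\end{proof}

\section{Game-closure}\label{sec:games}

In round $\alpha$ of the Banach-Mazur game on $\PP$, Empty plays a
condition $e_\alpha$ below all earlier moves and Nonempty replies with
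some $n_\alpha\leq e_\alpha$. In the version used here, Empty opens every
round, including the limit rounds. If $\sigma$ is a strategy for Nonempty,
a {\em $\sigma$-play} is a sequence
$$s=\langle(e_\alpha,n_\alpha):\alpha<\gamma\rangle,\qquad
\gamma\leq\omega_1,$$
that obeys these rules and satisfies
$n_\alpha=\sigma(s\restr\alpha,e_\alpha)$ for all $\alpha<\gamma$.

\begin{definition}
  $\PP$ is {\em strongly $(\omega_1+1)$-game-closed} if Nonempty has a
  winning strategy in the game of length $\omega_1+1$. This means a
  strategy $\sigma$ that gives a legal reply in every countable round and
  is such that the moves of any $\sigma$-play of length at most $\omega_1$
  have a lower bound in $\PP$.
\end{definition}

Fix such $\PP$ and $\sigma$ for the rest of the section, and let $T$ be
the set of countable $\sigma$-plays, as computed in $V$.

\begin{lemma}\label{distributive}
  Let $G\sub\PP$ be generic over $V$.
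  \begin{enumerate}
  \item $V[G]$ has no new $\omega_1$-sequences of elements of $V$. In
    particular $\PP$ preserves stationary subsets of $\omega_1$.
  \item Every countable set $Y\in V$ with $Y\sub G$ has a lower bound in
    $G$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Given dense open sets $O_\alpha\;(\alpha<\omega_1)$ and a condition $p$,
  let Empty play against $\sigma$ with $e_0\leq p$ and
  $e_\alpha\in O_\alpha$. A lower bound of this play lies in every
  $O_\alpha$. So the intersection of $\aleph_1$ dense open sets is dense,
  which gives (1). For (2), the conditions that extend a given $y\in Y$ or
  are incompatible with it form a dense open set. Some member of $G$ lies
  in all of these sets, and it must extend every $y\in Y$.
\end{proof}

The next lemma takes the place of the auxiliary forcing.

\begin{lemma}\label{play}
  Let $G\sub\PP$ be generic over $V$, and let $W$ be a generic extension
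  of $V[G]$ with no new countable sequences of elements of $V$. Suppose
  that $B\sub G$ belongs to $W$ and has size at most $\aleph_1$ there.
  Then $W$ contains a sequence $s$ of length $\omega_1$ whose proper
  initial segments lie in $T$, such that every member of $B$ is extended
  by a move of $s$.
\end{lemma}
\begin{proof}
  Work in $W$ and list $B$, which we may assume nonempty, as
  $b_\alpha\;(\alpha<\omega_1)$. We build $s$ by recursion, keeping all
  moves in $G$. At stage $\alpha$ the play $s\restr\alpha$ is a countable
  sequence of elements of $V$, so it lies in $V$ and hence in $T$. By
  Lemma \ref{distributive}(2) there is $e\in G$ below $b_\alpha$ and all
  moves of $s\restr\alpha$. The set of replies
  $$\{\sigma(s\restr\alpha,e'):e'\leq e\}$$
  lies in $V$ and is dense below $e$, so it meets $G$. Choose
  $e_\alpha\leq e$ such that $n_\alpha=\sigma(s\restr\alpha,e_\alpha)$ is
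  in $G$. Then $e_\alpha\in G$ as well, and $n_\alpha\leq b_\alpha$.
\end{proof}

\section{Indestructibility}\label{sec:indestruct}

We recall the class of posets introduced in \cite{Koenig}. A forcing is
{\em $\aleph_1$-distributive} if it adds no new countable sequences of
ground model elements.

\begin{definition}
  A poset is {\em $\Sigma$-collapsing} if it has the form $\QQ_0*\dQ_1$
  with $\QQ_0$ an $\aleph_1$-distributive poset and
  $\Vdash_{\QQ_0}|\dQ_1|\leq\aleph_1$. We write $\GSC$ for the class of
  those $\Sigma$-collapsing posets which preserve stationary subsets of
  $\omega_1$. The axiom $\MM(\GSC)$ is $\MA(\GSC)$, and $\PFA(\GSC)$ is
  its restriction to the proper members of $\GSC$.
\end{definition}

\begin{thm}[K\"onig]\label{main}
  If $\MM(\GSC)$ holds and $\PP$ is strongly $(\omega_1+1)$-game-closed,
  then $\MM(\GSC)$ holds in $V^\PP$.
\end{thm}
\begin{proof}
  Suppose $p\in\PP$ forces that $\dQ=\dQ_0*\dQ_1$ is a member of $\GSC$,
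  with this decomposition, and that $\dot D_\xi\;(\xi<\omega_1)$ are dense
  subsets of $\dQ$. It suffices to find an extension of $p$ which forces
  that some filter on $\dQ$ meets every $\dot D_\xi$. The part of $\PP$
  below $p$ is again strongly $(\omega_1+1)$-game-closed, so we may assume
  that $p$ is the trivial condition. Let $\sigma$ and $T$ be as in Section
  \ref{sec:games}.

  \begin{claim}\label{in-class}
    $\PP*\dQ\in\GSC$.
  \end{claim}
  \begin{proof}
    Identify $\PP*\dQ$ with $(\PP*\dQ_0)*\dQ_1$ as usual. By Lemma
    \ref{distributive}(1), $\PP*\dQ_0$ is $\aleph_1$-distributive, and it
    forces $|\dQ_1|\leq\aleph_1$. Stationary subsets of $\omega_1$ are
    preserved first by $\PP$ and then by $\dQ$.
  \end{proof}

  Let $I$ be the set of finite subsets of $\omega_1$. A {\em witness} is a
  function that assigns to each $a\in I$ a condition
  $(p_a,\dot q_a)\in\PP*\dQ$ and a play $s_a\in T$ so that, for all
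  $a,b\in I$:
  \begin{enumerate}
  \item[(a)] if $a=\{\xi\}$ then $p_a\Vdash_\PP\dot q_a\in\dot D_\xi$,
  \item[(b)] if $a\sub b$ then $(p_b,\dot q_b)\leq(p_a,\dot q_a)$,
  \item[(c)] some move of $s_a$ extends $p_a$,
  \item[(d)] one of $s_a$ and $s_b$ is an initial segment of the other.
  \end{enumerate}
  The forcing relation and the orderings here are those of $V$. Thus each
  requirement is a ground model relation on at most two values of the
  function, as in Lemma \ref{pull-back}.

  \begin{claim}\label{forced}
    $\PP*\dQ$ forces that there is a witness.
  \end{claim}
  \begin{proof}
    Let $G*H$ be generic, write $H=H_0*H_1$, and put $W=V[G][H_0]$. The
    filter $G*H$ meets each of the dense sets
    $\{(p',\dot q):p'\Vdash_\PP\dot q\in\dot D_\xi\}$. So in $V[G][H]$ we
    can choose, by recursion on $|a|$, conditions $(p_a,\dot q_a)\in G*H$
    that satisfy (a) and (b).

    Let $\dot h\in W$ be a $\QQ_1$-name for the function $a\mapsto p_a$,
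    and define in $W$
    $$B=\{p'\in G:\ r\Vdash_{\QQ_1}\dot h(a)=p'\mbox{ for some }a\in I
    \mbox{ and }r\in\QQ_1\}.$$
    Every $p_a$ belongs to $B$. Each pair $(a,r)$ contributes at most one
    element, so $|B|\leq\aleph_1$ in $W$. As $\PP*\dQ_0$ is
    $\aleph_1$-distributive, Lemma \ref{play} applies to $W$ and $B$ and
    yields a sequence $s$. For each $a$, let $s_a$ be the shortest initial
    segment of $s$ containing a move below $p_a$. Then $s_a\in T$, and (c)
    and (d) hold.
  \end{proof}

  By the two claims and Lemma \ref{pull-back}, there is a witness
  $\langle(p_a,\dot q_a,s_a):a\in I\rangle$ in $V$. By (d),
  $\bigcup_{a\in I}s_a$ is a $\sigma$-play of length at most $\omega_1$.
  Since $\sigma$ is winning, its moves have a lower bound $p^*$. By (c),
  $p^*\leq p_a$ for every $a\in I$. By (b), $p^*$ therefore forces that
  $\dot q_{a\cup b}$ extends both $\dot q_a$ and $\dot q_b$, for all
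  $a,b\in I$. So $p^*$ forces that the conditions $\dot q_a\;(a\in I)$
  generate a filter on $\dQ$, and by (a) this filter meets every
  $\dot D_\xi$.
\end{proof}

The ground model axiom was used only for the poset $\PP*\dQ$, and the
preservation of stationary sets by $\dQ$ was used only in Claim
\ref{in-class}. So the proof gives a statement about individual posets.

\begin{corollary}\label{local}
  Let $\PP$ be strongly $(\omega_1+1)$-game-closed and let $\dQ$ name a
  $\Sigma$-collapsing poset. If for every $p\in\PP$ the axiom $\MA$ holds
  for the part of $\PP*\dQ$ below $(p,1)$, then $\Vdash_\PP\MA(\dQ)$.
  \hfill\qed
\end{corollary}

\begin{corollary}
  Strongly $(\omega_1+1)$-game-closed forcings preserve $\PFA(\GSC)$.
\end{corollary}
\begin{proof}
  Such a forcing $\PP$ is proper. Indeed, let $N$ be a countable
  elementary submodel of a large ${\rm H}_\theta$ containing $\PP$,
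  $\sigma$ and a given condition $p$. Empty can play for $\omega$ rounds
  inside $N$, starting below $p$ and meeting all dense sets in $N$, and a
  lower bound of this play is $N$-generic. So if $\dQ$ names a proper
  member of $\GSC$, then $\PP*\dQ$ is a proper member of $\GSC$ below
  every $(p,1)$. Now use Corollary \ref{local}.
\end{proof}

\begin{remark}
  The size of $\QQ_1$ entered the construction of a witness only through
  the bound $|B|\leq\aleph_1$. Conditions that force different values for
  $\dot h(a)$ are incompatible, so Corollary \ref{local} remains true if
  $\QQ_1$ is merely $\aleph_2$-cc. Some restriction on $\QQ$ is necessary,
  because a strongly $(\omega_1+1)$-game-closed forcing can destroy $\PFA$
  \cite{KoenigYoshinobu}.
\end{remark}

The following chart compares the two proofs of Theorem \ref{main}.

\medskip
\begin{center}\small
\begin{tabular}{l|l|l}
  & in \cite{Koenig} & here\\
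  \hline
  the axiom is applied to & $\PP*\dQ_0*\RR/\PP*\dQ_1$ & $\PP*\dQ$\\
  the play comes from & forcing with $\RR/\PP$ & a recursion\\
  the play passes below & the whole filter on $\PP$ & $\aleph_1$ chosen
  conditions\\
  stationary sets survive by & $\sigma$-closure of $\RR/\PP$ and &
  composing $\PP$ and $\dQ$\\
  & $\Sigma^1_1$-absoluteness &
\end{tabular}
\end{center}

\end{document}
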